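\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\gfr}{\mathfrak{g}}
\newcommand{\lfr}{\mathfrak{l}}
\newcommand{\pfr}{\mathfrak{p}}
\newcommand{\rfr}{\mathfrak{r}}
\newcommand{\iw}{{}^{I}W}
\newcommand{\kw}{{}^{K}W}
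\newcommand{\Ru}{R_{\mathrm{u}}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\GL}{GL}

\title[A Weyl group criterion for singularities]{A Weyl group criterion for singularities in the Ekedahl--Oort stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koskivirta and La Porta proved that the codimension one singularities of closures of Ekedahl--Oort strata can be computed from the root datum and its Frobenius action, and that at a split prime they are governed by a stack over the complex numbers. We give a short proof of both results, by showing that all the conditions involved are equivalent to one inclusion in the Weyl group. The proof rests on a torus degeneration and a tangent space computation. It also reproves the smoothness criterion of Koskivirta, La Porta and Reppen, which the original argument takes as an input.
\end{abstract}

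\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be the geometric special fiber of a Shimura variety of abelian type at an odd prime $p$ of good reduction, and let $G$ be the associated reductive group over $\FF_p$. The Ekedahl--Oort (EO) stratification \cite{Oort,Zhang,SZ,IKY} divides $S$ into smooth locally closed subschemes $S_w$. Their closures are often singular, already in codimension one. This paper concerns the problem of deciding when that happens.

The strata are indexed by the set $\iw$ of shortest representatives of $W_I\backslash W$, where $W$ is the Weyl group of $G$ and $I$ is the type of the Hodge parabolic. Write $\sigma$ for the Frobenius action on $W$, and $w_0$, $w_{0,I}$ for the longest elements of $W$, $W_I$. Put $z=\sigma(w_{0,I})w_0$ and $\psi(a)=z^{-1}\sigma(a)z$ for $a\in W_I$. For $u\in\iw$ and $v\in W$, define
\[
A(u,v)=\{a\in W_I \mid a\,u\,\psi(a)^{-1}\leq v\},
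\]
where $\leq$ is the Bruhat order. By \cite{PWZ}, the stratum $S_{w'}$ lies in $\overline{S}_w$ exactly when $A(w',w)$ is nonempty. If moreover $\ell(w')=\ell(w)-1$, we write $w'\in\Gamma_I(w)$ and consider the open subscheme $U(w,w')=S_w\cup S_{w'}$ of $\overline{S}_w$. Koskivirta, La Porta and Reppen obtained the following criterion, whose terms are recalled in Definition~\ref{def-main}.

\begin{thm1}[{\cite[Corollary 4.17]{KLR}}]
Smoothness and normality of $U(w,w')$ are equivalent. They hold if and only if $U(w,w')$ is $w$-bounded and has a separating canonical cover.
\end{thm1}

Starting from this, Koskivirta and La Porta \cite{KL} proved two main results: an algorithm that decides smoothness from the root datum, and a comparison with characteristic zero at split primes. We prove both, together with Theorem~1, without using any result of \cite{KL} or \cite{KLR}.

\subsection{Criterion for smoothness}
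Let $I_w$ be the largest subset $K\subseteq I$ with $w\psi(K)w^{-1}=K$. It is the type of the canonical parabolic $P_w$. The algorithm of \cite{KL} evaluates condition (4) below, which involves a geometrically defined map $\pi_{\overline{\FF}_p}\colon W\to\iw$ and a set $\Gamma^{\sm}_{I_w}(w)$ of small lower neighbors. We add condition (5), and prove the other equivalences through it.

\begin{thmA}[Theorem \ref{thm-main}, \S\ref{subsec-shimura}]
For $w\in\iw$ and $w'\in\Gamma_I(w)$, the following are equivalent:
\begin{enumerate}
\item $U(w,w')$ is smooth.
\item $U(w,w')$ is normal.
\item $U(w,w')$ is $w$-bounded and has a separating canonical cover.
\item $P_{w'}\subseteq P_w$ and $w'\notin\pi_{\overline{\FF}_p}(\Gamma^{\sm}_{I_w}(w)\setminus\{w'\})$.
\item $A(w',w)\subseteq W_{I_w}$.
\end{enumerate}
In particular, smoothness is decided by an algorithm whose input is $(W,I,\sigma,w,w')$.
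\end{thmA}

This contains \cite[Theorem A]{KL}. Thus one set answers two questions. The stratum $S_{w'}$ lies in $\overline{S}_w$ when $A(w',w)$ is nonempty, and in codimension one it lies in the smooth locus when $A(w',w)$ is moreover contained in $W_{I_w}$.

\subsection{Varying the prime}
The prime enters condition (5) only through $\sigma$. This gives \cite[Theorem B]{KL}.

\begin{thmB}[\S\ref{subsec-shimura}]
If two odd primes of good reduction induce the same Frobenius action on the based root datum, then $U(w,w')$ is smooth (equivalently, normal) at one of them if and only if it is so at the other.
\end{thmB}

\subsection{Split primes}
The EO stratification is pulled back from the stack $\Xcal$ of $G$-zips. Replacing the Frobenius isogeny by the identity in the definition of $\Xcal$ gives a stratified stack $\mathscr{X}_\CC$ over $\CC$, with its own map $\pi_\CC\colon W\to\iw$. Let $\Ucal(w,w')\subseteq\Xcal$ and $\mathscr{U}_\CC(w,w')\subseteq\mathscr{X}_\CC$ be the unions of the strata indexed by $w$ and $w'$.

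\begin{thmC}[Corollary \ref{cor-split}, \S\ref{subsec-shimura}]
Suppose that $G$ is split over $\FF_p$. Then $\pi_{\overline{\FF}_p}=\pi_\CC$, and the following are equivalent:
\begin{enumerate}
\item $U(w,w')$ is smooth (equivalently, normal).
\item $\Ucal(w,w')$ is smooth (equivalently, normal).
\item $\mathscr{U}_\CC(w,w')$ is $w$-bounded and has a separating canonical cover.
\item $P_{w'}\subseteq P_w$ and $w'\notin\pi_\CC(\Gamma^{\sm}_{I_w}(w)\setminus\{w'\})$.
\end{enumerate}
\end{thmC}

The equivalence is \cite[Theorem D]{KL}. The equality $\pi_{\overline{\FF}_p}=\pi_\CC$ is proved there on small elements and conjectured in general.

\subsection{Relation to earlier work}
After Theorem~1, the proof in \cite{KL} shows that small flag strata are single points. This step uses generalized Hasse invariants and a passage to high powers of Frobenius. Smallness is then detected by computing dimensions of stabilizers. The split case further uses a comparison of rational points for different powers of Frobenius, and a model over $\mathbb{Z}_p$. Lemma~\ref{lem-key} makes all these steps unnecessary. Its proof takes a few lines and works for every isogeny in every characteristic, so nothing has to be transported from one field to another. Beyond the standard structure of reductive groups, our inputs are the zip stratification of \cite{PWZ}, the Lang--Steinberg theorem and the normality of Schubert varieties. The earlier proof depends on these as well.

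Several ideas come from earlier work. The birational map of \S\ref{subsec-model} is due to Koskivirta \cite{Kos}, following Boxer \cite{Boxer} in the Siegel case, and testing normality on this map is the strategy of \cite{KLR}. Tangent spaces are computed from the vanishing of the differential of Frobenius, as in \cite[\S8]{PWZ} and \cite{Kos}. Corollary~\ref{cor-pi} is essentially known from the work of He, see \cite[Proposition 5.8]{He07} and \cite[\S2]{He09}, and compare \cite[\S6]{PWZ}. Lemma~\ref{lem-key} refines it, by a standard contraction argument, so as to record the Bruhat cell of the conjugating element. Lemma~\ref{lem-stab} belongs to the combinatorics of partial conjugation developed by B\'edard, Lusztig and He (see \cite{He07}), and we claim no novelty for it. Our contribution is criterion (5) and the proof built on it.

\section{Background on \texorpdfstring{$G$}{G}-zips}

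\subsection{Notation}\label{subsec-notation}
Let $k$ be an algebraically closed field. Points of varieties are $k$-points, locally closed subsets carry the reduced structure, and fibers of morphisms are scheme-theoretic. From now on $G$ is a connected reductive group over $k$, with Borel pair $(B,T)$, Weyl group $W$ and set of simple reflections $\Delta$. We take $\Phi^+$ to be the set of roots of $B$. Root groups are written $U_\alpha$, Lie algebras are written in Gothic letters, and $\dot v\in N_G(T)$ is a representative of $v\in W$.

A subset $K\subseteq\Delta$ determines a parabolic subgroup $P_K\supseteq B$, with Levi subgroup $L_K\supseteq T$, root system $\Phi_K$ and Weyl group $W_K$. An element $u$ lies in $\kw$ if and only if $u^{-1}\Phi_K^+\subseteq\Phi^+$. For $u,v\in\kw$ and $a\in W_K$, we have
\begin{equation}\label{eq-standard}
\ell(au)=\ell(a)+\ell(u),\qquad \dim P_KuB=\dim P_K+\ell(u),\qquad \dot u\in\overline{P_KvB}\iff u\leq v.
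\end{equation}
The variety $\overline{P_KvB}$ is the closure of a Bruhat cell, hence normal \cite[Theorem 3]{RR}.

\subsection{Zip data}\label{subsec-zip}
By a \emph{zip datum} we mean two subsets $I,J\subseteq\Delta$ and an isogeny $\psi\colon L_I\to L_J$ with $\psi(T)=T$ and $\psi(B\cap L_I)=B\cap L_J$. It induces an isomorphism of Coxeter systems $\psi\colon(W_I,I)\to(W_J,J)$. We say that the datum is \emph{of Frobenius type} if $d\psi=0$.

Put $P=P_I$, $Q=P_J$ and $L=L_I$. The zip group
\[
E=\{(x,y)\in P\times Q\mid\psi(\overline x)=\overline y\}=(\Ru(P)\times\Ru(Q))\rtimes L,
\]
where bars denote Levi components, acts on $G$ by $(x,y)\cdot g=xgy^{-1}$. The stack of $G$-zips is $\Xcal=[E\backslash G]$. The subgroup $L$ acts on $G$, and $W_I$ acts on $W$, by
\[
h\cdot g=hg\psi(h)^{-1},\qquad a\cdot v=av\psi(a)^{-1}.
\]
A centered dot always denotes one of these actions. Note that $\dot a\cdot\dot v$ represents $a\cdot v$. If $Z\subseteq G$ is stable under $B\times B$, then
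\begin{equation}\label{eq-saturation}
E\cdot Z=L\cdot Z,\qquad \overline{L\cdot Z}=L\cdot\overline Z,
\end{equation}
the second equality because $L/(B\cap L)$ is proper.

The data of \cite{KL} come from a cocharacter and an isogeny $\varphi$ of $G$ preserving $(B,T)$. Their second parabolic subgroup contains ${}^zB$, where $z=\varphi(w_{0,I})w_0$. The translation $g\mapsto g\dot z$ brings them to the form above, with $\psi(h)=\dot z^{-1}\varphi(h)\dot z$, and preserves the labels of all strata. If $\varphi$ is a positive power of Frobenius, then $d\psi=0$.

\subsection{Zip strata}
For $u\in\iw$ and $v\in W$, put $G_u=L\cdot BuB$ and $A(u,v)=\{a\in W_I\mid a\cdot u\leq v\}$. For $u,w\in\iw$, write $u\preccurlyeq w$ if $A(u,w)\neq\emptyset$.

\begin{theorem}[{\cite[Theorems 1.3--1.5 and \S7]{PWZ}}]\label{thm-PWZ}\
\begin{enumerate}
\item The $G_u$, for $u\in\iw$, partition $G$ into smooth locally closed subvarieties, and $\dim G_u=\dim P+\ell(u)$.
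\item The closure $\overline G_w$ is the union of the $G_u$ with $u\preccurlyeq w$.
\item If $d\psi=0$, then $G_u$ is the $E$-orbit of $\dot u$.
\end{enumerate}
\end{theorem}

The strata are irreducible, so $u\preccurlyeq w$ and $u\neq w$ imply $\ell(u)<\ell(w)$. Let $\Gamma_I(w)$ be the set of $w'\preccurlyeq w$ of length $\ell(w)-1$. For such $w'$, the set $G_{w,w'}=G_w\cup G_{w'}$ is open in $\overline G_w$, and we put $\Ucal(w,w')=[E\backslash G_{w,w'}]$. Since $E$ is smooth, this stack is smooth, or normal, exactly when $G_{w,w'}$ is.

\subsection{Flag strata}
For $K\subseteq I$, the restriction $\psi\colon L_K\to L_{\psi(K)}$ is again a zip datum, to which the above applies. We denote its strata by
\[
G^K_v=L_K\cdot BvB\qquad(v\in\kw),
\]
its order by $\preccurlyeq_K$, and its sets of lower neighbors by $\Gamma_K(v)$. Clearly $G_u^K\subseteq G_u$ for $u\in\iw$.

The flag space of type $K$ of \cite{GK} is the quotient of $G$ by $E\cap(P_K\times Q)$. Its strata are the quotients of the $G_v^K$, and its projection to $\Xcal$ is induced by the identity of $G$. The notions of \cite{KLR,KL} therefore read as follows.

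\begin{definition}\label{def-main}
Let $v\in W$, $w\in\iw$ and $w'\in\Gamma_I(w)$.
\begin{enumerate}
\item $\pi(v)$ is the element $u\in\iw$ such that $G_u\cap BvB$ is dense in $BvB$. We call $v$ \emph{small} if $\ell(\pi(v))=\ell(v)$, and write $\Gamma_K^{\sm}(w)$ for the set of small elements of $\Gamma_K(w)$.
\item $I_w$ is the largest $K\subseteq I$ with $w\psi(K)w^{-1}=K$, and $P_w=P_{I_w}$ is the \emph{canonical parabolic}. We call $\Ucal(w,w')$ \emph{$w$-bounded} if $P_{w'}\subseteq P_w$, that is, if $I_{w'}\subseteq I_w$.
\item $\Ucal(w,w')$ has a \emph{separating canonical cover} if $\overline{G^K_w}\cap G_{w,w'}=G^K_w\cup G^K_{w'}$ for $K=I_w$.
\end{enumerate}
\end{definition}

The same terms are used for the preimage $U(w,w')$ of $\Ucal(w,w')$ in a Shimura variety.

\section{Twisted conjugates of Bruhat cells}\label{sec-cells}

In this section the field and the zip datum are arbitrary.

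\subsection{The degeneration lemma}

\begin{lemma}\label{lem-key}
Let $u\in\iw$, $v\in W$ and $a\in W_I$. If $h\cdot g\in\overline{BvB}$ for some $g\in BuB$ and $h\in L\cap BaB$, then $a\in A(u,v)$.
\end{lemma}

\begin{proof}
Put $x=au$ and $y=\psi(a)^{-1}$. Since $\ell(au)=\ell(a)+\ell(u)$, we have $hg\in BxB$. Also $\psi(h)^{-1}\in ByB$. Hence $\overline{BvB}$ contains $\dot xn\dot y$ for some $n\in\Ru(B)$. Being stable under $T\times T$, it contains $\dot x\,tnt^{-1}\dot y$ for all $t\in T$. A regular dominant cocharacter of $T$ contracts $\Ru(B)$ to $1$, so $\dot x\dot y\in\overline{BvB}$. Thus $a\cdot u=xy\leq v$.
\end{proof}

For $u\in\iw$ and $a\in W_I$, we also note that
\begin{equation}\label{eq-length}
\ell(a\cdot u)\geq\ell(au)-\ell(\psi(a))=\ell(u).
\end{equation}

\begin{corollary}\label{cor-pi}
Let $u\in\iw$ and $v\in W$. Then $G_u$ meets $\overline{BvB}$ if and only if $A(u,v)\neq\emptyset$, and in that case $\ell(u)\leq\ell(v)$. The element $\pi(v)$ is the unique longest $u$ with $A(u,v)\neq\emptyset$.
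\end{corollary}

\begin{proof}
If $a\in A(u,v)$, then $\dot a\cdot\dot u\in G_u\cap\overline{BvB}$, and $\ell(u)\leq\ell(v)$ by \eqref{eq-length}. The converse follows from Lemma~\ref{lem-key} and the Bruhat decomposition of $L$. Finally, $\overline{BvB}\subseteq\overline G_{\pi(v)}$, so every such $u$ satisfies $u\preccurlyeq\pi(v)$.
\end{proof}

\subsection{The canonical parabolic}

\begin{lemma}\label{lem-stab}
Let $u\in\iw$. Then $A(u,u)\subseteq W_{I_u}$, and the longest element $c$ of $W_{I_u}$ satisfies $c\cdot u=u$.
\end{lemma}

\begin{proof}
Put $\tau(x)=u\psi(x)u^{-1}$ for $x\in W_I$. This injective homomorphism permutes $I_u$, so it fixes $c$. This means that $c\cdot u=u$.

For $x\in W$, let $N(x)$ be the set of reflections $t$ with $\ell(tx)<\ell(x)$. If $x=s_1\cdots s_n$ is a reduced word, then $N(x)$ consists of the elements $s_1\cdots s_{i-1}s_is_{i-1}\cdots s_1$.

Let $a\in A(u,u)$. By \eqref{eq-length} we have $a\cdot u=u$, so $au=u\psi(a)$, and lengths add on both sides. Therefore
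\[
N(a)\subseteq N(au)=N(u)\cup\tau(N(a)).
\]
Since $N(u)\cap W_I=\emptyset$, we get $N(a)\subseteq\tau(N(a))$, and equality follows by counting. The set $N(a)$ generates $W_D$, where $D\subseteq I$ is the set of letters in a reduced word for $a$. Hence $\tau(W_D)=W_D$. For $s\in D$, we find
\[
\ell(\tau(s))+\ell(u)=\ell(\tau(s)u)=\ell(u\psi(s))\leq\ell(u)+1,
\]
so $\tau(s)\in D$. Thus $D\subseteq I_u$ and $a\in W_{I_u}$.
\end{proof}

Until the end of \S\ref{sec-sing}, fix $w\in\iw$ and put
\[
K=I_w,\qquad R=L\cap P_K=L_K(B\cap L),\qquad X=\overline{G^K_w}.
\]
By \eqref{eq-saturation}, we have $X=L_K\cdot\overline{BwB}$ and $L\cdot X=\overline G_w$. In particular, $X$ meets $G_u$ for every $u\preccurlyeq w$.

\begin{lemma}\label{lem-R}
Let $u\in\iw$ satisfy $A(u,w)\subseteq W_K$. If $g\in BuB$, $h\in L$ and $h\cdot g\in X$, then $h\in R$.
\end{lemma}

\begin{proof}
Choose $l\in L_K$ with $(lh)\cdot g\in\overline{BwB}$. Lemma~\ref{lem-key} gives $lh\in BW_KB=P_K$.
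\end{proof}

\subsection{Separating canonical covers}

\begin{proposition}\label{prop-cover}
For $u\preccurlyeq w$, we have $A(u,w)\subseteq W_K$ if and only if $I_u\subseteq K$ and $X\cap G_u=G_u^K$.
\end{proposition}

\begin{proof}
Suppose that $A(u,w)\subseteq W_K$, and choose $a\in A(u,w)$. Then $u\preccurlyeq_Kw$, so $G^K_u\subseteq X\cap G_u$. Lemma~\ref{lem-R} gives $X\cap G_u\subseteq R\cdot BuB=G_u^K$. With $c$ as in Lemma~\ref{lem-stab}, the element $ac$ also lies in $A(u,w)$. Hence $c\in W_K$, that is, $I_u\subseteq K$.

Conversely, assume the two conditions and let $a\in A(u,w)$. Then $\dot a\cdot\dot u\in X\cap G_u=G_u^K$, so $(l\dot a)\cdot\dot u\in BuB$ for some $l\in L_K$. Lemmas~\ref{lem-key} and~\ref{lem-stab} give $l\dot a\in BW_{I_u}B\subseteq P_K$. Thus $a\in W_K$.
\end{proof}

\begin{corollary}\label{cor-cover}
For $w'\in\Gamma_I(w)$, the following are equivalent:
\begin{enumerate}
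\item[(a)] $\Ucal(w,w')$ is $w$-bounded and has a separating canonical cover.
\item[(b)] $P_{w'}\subseteq P_w$ and $w'\notin\pi(\Gamma^{\sm}_K(w)\setminus\{w'\})$.
\item[(c)] $A(w',w)\subseteq W_K$.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma~\ref{lem-stab} and Proposition~\ref{prop-cover} give $X\cap G_w=G_w^K$. So there is a separating canonical cover if and only if $X\cap G_{w'}=G^K_{w'}$. The proposition with $u=w'$ now shows that (a) and (c) are equivalent.

Let $\Sigma$ be the set of $v\preccurlyeq_Kw$ such that $G_v^K$ meets $G_{w'}$, or equivalently such that $BvB$ meets $G_{w'}$. It is nonempty because $X$ meets $G_{w'}$. Hence $X\cap G_{w'}=G^K_{w'}$ if and only if $\Sigma\subseteq\{w'\}$. To see that (a) and (b) are equivalent, it remains to check that
\[
\Sigma=\{v\in\Gamma_K^{\sm}(w)\mid\pi(v)=w'\}.
\]
The right side lies in $\Sigma$ by definition. If $v\in\Sigma$, then $v\neq w$, and Corollary~\ref{cor-pi} gives
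\[
\ell(w')\leq\ell(\pi(v))\leq\ell(v)\leq\ell(w)-1=\ell(w').
\]
So $v\in\Gamma_K^{\sm}(w)$, and $\pi(v)=w'$ by the uniqueness in that corollary.
\end{proof}

\section{Singularities in codimension one}\label{sec-sing}

In this section the zip datum is of Frobenius type. We keep $w$, $K$, $R$, $X$ as above and fix $w'\in\Gamma_I(w)$.

\subsection{A normal model of the closure}\label{subsec-model}

\begin{lemma}\label{lem-schubert}
We have $G_w^K=P_KwP_{\psi(K)}=P_KwB$. In particular, $X$ is normal and stable under $P_K\times P_{\psi(K)}$.
\end{lemma}

\begin{proof}
By the definition of $K$, we have $\dot wL_{\psi(K)}\dot w^{-1}=L_K$. The isogeny $\tau(h)=\dot w\psi(h)\dot w^{-1}$ of $L_K$ has zero differential, hence finitely many fixed points. By the Lang--Steinberg theorem \cite[Theorem 10.1]{St}, the map $h\mapsto h\tau(h)^{-1}$ is then surjective on $L_K$. In other words, the orbit $L_K\cdot\dot w$ is the coset $L_K\dot w=\dot wL_{\psi(K)}$. Theorem~\ref{thm-PWZ}(3) for the restricted datum gives $G^K_w=\Ru(P_K)\,L_K\dot w\,\Ru(P_{\psi(K)})$, which equals both double cosets.
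\end{proof}

Since $X$ is stable under the action of $R$, we can define
\[
Y=\{(Rh,g)\in(R\backslash L)\times G\mid h\cdot g\in X\}.
\]
The map $L\to R\backslash L$ has local sections, so $Y$ is a locally trivial bundle over $R\backslash L$ with fiber $X$. Thus $Y$ is irreducible and normal. The second projection is a proper surjection
\[
f\colon Y\longrightarrow\overline G_w.
\]
Its fiber $F_g\subseteq R\backslash L$ is the closed subscheme defined by the condition $h\cdot g\in X$. Since $X$ is stable under the normal subgroup $\Ru(P)\times\Ru(Q)$ of $E$, we have $F_{e\cdot g}=F_g\,\overline e^{\,-1}$ for $e\in E$ with image $\overline e\in L$. So all fibers over a given stratum are isomorphic.

Let $o\in R\backslash L$ be the trivial coset. It lies in $F_g$ exactly when $g\in X$. For such $g$, let $V_g\subseteq\gfr$ be the tangent space of $Xg^{-1}$ at $1$. Because $d\psi=0$, the differential at $1$ of $h\mapsto(h\cdot g)g^{-1}$ is the inclusion $\lfr\subseteq\gfr$. Moreover $P_KgB\subseteq X$. We obtain
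\begin{equation}\label{eq-tangent}
T_oF_g=(\lfr\cap V_g)/\rfr,\qquad V_g\supseteq\pfr_K+{}^g\bfr.
\end{equation}

\subsection{The fibers}

\begin{proposition}\label{prop-fiber}
Let $u\in\{w,w'\}$. The fibers of $f$ over $G_u$ are single reduced points if and only if $A(u,w)\subseteq W_K$.
\end{proposition}

\begin{proof}
Suppose that $A(u,w)\subseteq W_K$. Then $\dot u\in X$ by Proposition~\ref{prop-cover}, and $o$ is the only point of $F_{\dot u}$ by Lemma~\ref{lem-R}. We must show that $\lfr\cap V_{\dot u}=\rfr$.

The $P_K\times B$-orbit of $\dot u$ has codimension at most one in the normal variety $X$. So $X$ is smooth at $\dot u$, and $\dim V_{\dot u}=\dim P_K+\ell(w)$. On the other hand, ${}^u\bfr$ has $\ell(u)$ negative roots, and none of them is in $\Phi_I$. Hence
\[
\dim(\pfr_K+{}^u\bfr)=\dim P_K+\ell(u),\qquad \lfr\cap(\pfr_K+{}^u\bfr)=\rfr.
\]
This settles the case $u=w$. If $u=w'$, one tangent direction is missing. By \eqref{eq-standard} we have $u<w$, so $w=s_\beta u$ for a root $\beta>0$ with $u^{-1}\beta>0$. As $W_Iu\neq W_Iw$, we have $\beta\notin\Phi_I$. Thus $-\beta$ is a root of neither $\pfr$ nor ${}^u\bfr$. However,
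\[
(U_{-\beta}\setminus\{1\})\,\dot u\subseteq B\dot s_\beta U_\beta\dot u\subseteq BwB\subseteq X,
\]
so $\gfr_{-\beta}\subseteq V_{\dot u}$. By dimension, $V_{\dot u}=(\pfr_K+{}^u\bfr)\oplus\gfr_{-\beta}$. Comparing root spaces gives $\lfr\cap V_{\dot u}=\rfr$.

Conversely, suppose that the fibers over $G_u$ are single reduced points. The set $X\cap G_u$ is nonempty, so it meets $G_v^K$ for some $v\in\kw$. It is stable under $L_K$ and under $E\cap(B\times B)$, and the latter group surjects onto the first factor $B$. Hence $X\cap G_u$ contains a point $g\in\dot vB$. By \eqref{eq-tangent}, we have $\lfr\cap{}^v\bfr\subseteq\rfr$. This says that every $\alpha\in\Phi_I^+$ with $v^{-1}\alpha<0$ lies in $\Phi_K^+$. As $v\in\kw$, there is no such root. So $v\in\iw$, and $g\in G_v\cap G_u$ forces $v=u$.

It follows that $\dot u\in X$, so the single point of $F_{\dot u}$ is $o$. For $a\in A(u,w)$, we have $\dot a\cdot\dot u\in X$, that is, $R\dot a\in F_{\dot u}$. Hence $a\in W_K$.
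\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm-main}
For a zip datum of Frobenius type, $w\in\iw$ and $w'\in\Gamma_I(w)$, the following are equivalent:
\begin{enumerate}
\item $\Ucal(w,w')$ is smooth.
\item $\Ucal(w,w')$ is normal.
\item $\Ucal(w,w')$ is $w$-bounded and has a separating canonical cover.
\item $P_{w'}\subseteq P_w$ and $w'\notin\pi(\Gamma^{\sm}_{I_w}(w)\setminus\{w'\})$.
\item $A(w',w)\subseteq W_{I_w}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (3), (4) and (5) are equivalent by Corollary~\ref{cor-cover}. The singular locus of $G_{w,w'}$ is $E$-stable, so it is either empty or the divisor $G_{w'}$. Hence (1) and (2) are equivalent.

A proper morphism of varieties whose fibers are single reduced points is an isomorphism. Indeed, it is finite, hence a closed immersion by Nakayama's lemma, and it is surjective with reduced target. By Lemma~\ref{lem-stab} and Proposition~\ref{prop-fiber}, the map $f$ is therefore an isomorphism over $G_w$. If (5) holds, it is for the same reason an isomorphism over $G_{w,w'}$. Since $Y$ is normal, this gives (2).

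Conversely, assume (2). As $Y$ is irreducible of dimension $\dim G_w$, we have $\dim f^{-1}(G_{w'})\leq\dim G_{w'}$. The fibers over $G_{w'}$ are all isomorphic, so they are finite. Thus $f$ is finite and birational over the normal variety $G_{w,w'}$, hence an isomorphism over it. Proposition~\ref{prop-fiber} gives (5).
\end{proof}

\section{Decidability and the split case}

\subsection{The algorithm}\label{subsec-algo}
Start with $K=I$ and replace $K$ by $K\cap w\psi(K)w^{-1}$ until it no longer changes. The result is $I_w$. Then test whether $aw'\psi(a)^{-1}\leq w$ for some $a\in W_I\setminus W_{I_w}$. For a datum of Frobenius type, Theorem~\ref{thm-main} shows that $\Ucal(w,w')$ is singular if such an $a$ exists, and smooth otherwise. Both steps take place in the finite Coxeter group $W$.

\subsection{The split case}
Let $G$ come from a split group over $\FF_p$ with a cocharacter, and let $\varphi$ be its Frobenius isogeny. For $m\geq0$, the isogeny $\varphi^m$ defines a zip datum over $\overline{\FF}_p$, as in \S\ref{subsec-zip}. Denote the associated objects by $\Ucal_m(w,w')$ and $\pi_m$. The same root datum and cocharacter, with the identity isogeny, define a zip datum over any algebraically closed field $k$, such as $\CC$ or $\overline{\QQ}_p$. Denote the associated objects by $\mathscr U_k(w,w')$ and $\pi_k$.

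\begin{corollary}\label{cor-split}
The maps $\pi_m$ and $\pi_k$ all coincide, and so do the resulting sets of small elements. For any $m\geq1$ and any $k$, the following are equivalent:
\begin{enumerate}
\item $\Ucal_m(w,w')$ is smooth (equivalently, normal).
\item $\mathscr U_k(w,w')$ is $w$-bounded and has a separating canonical cover.
\item $P_{w'}\subseteq P_w$ and $w'\notin\pi_k(\Gamma^{\sm}_{I_w}(w)\setminus\{w'\})$.
\end{enumerate}
\end{corollary}

\begin{proof}
All these zip data induce the same map $\psi(a)=z^{-1}az$ on $W_I$, where $z=w_{0,I}w_0$. So they have the same sets $A(u,v)$ and $I_w$. The first assertion follows from Corollary~\ref{cor-pi}. By Theorem~\ref{thm-main} and Corollary~\ref{cor-cover}, each of the three conditions is equivalent to $A(w',w)\subseteq W_{I_w}$.
\end{proof}

\subsection{Shimura varieties}\label{subsec-shimura}
Let $S$ be as in the introduction. Its EO strata are by definition the preimages of the zip strata under the period map $\zeta\colon S\to\Xcal$, where $\Xcal$ is attached to the Hodge cocharacter and the Frobenius isogeny. This map is smooth and surjective \cite{Zhang,KMS,SZ,IKY}. (In \cite{SZ} the group is replaced by its adjoint group, which does not change $W$, $I$ or $\sigma$.) Hence $U(w,w')=\zeta^{-1}(\Ucal(w,w'))$ is smooth, or normal, if and only if $\Ucal(w,w')$ is.

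Theorem~A now follows from Theorem~\ref{thm-main} and \S\ref{subsec-algo}. Theorem~B follows because condition (5) depends only on $(W,I,\sigma,w,w')$. Theorem~C is Corollary~\ref{cor-split} with $m=1$ and $k=\CC$.

\subsection{Example: signature \texorpdfstring{$(3,2)$}{(3,2)}}
Let $G=\GL_5$ be split and $I=\{s_1,s_2,s_4\}$. Then $\psi$ sends $s_1,s_2,s_4$ to $s_3,s_4,s_1$. Take $w'=s_3$. We have $I_{w'}=\emptyset$, so $w'$ has trivial stabilizer in $W_I$ by Lemma~\ref{lem-stab}. The action preserves the parity of the length, and
\[
s_1\cdot s_3=s_1,\qquad s_4\cdot s_1=s_4,\qquad s_2\cdot s_4=s_2.
\]
This determines $A(w',w)$ for the two elements $w\in\iw$ of length two:
\[
\begin{array}{c|c|c|c}
w & A(w',w) & I_w & \Ucal(w,w')\\ \hline
s_3s_4 & \{1,\ s_4s_1\} & \{s_1,s_4\} & \text{smooth}\\
s_3s_2 & \{1,\ s_2s_4s_1\} & \emptyset & \text{singular}
\end{array}
\]
The result agrees with the computation for general signature in \cite[Theorem C]{KL}.

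\begin{thebibliography}{KMS22}

\bibitem[Box15]{Boxer}
G.~Boxer, \emph{Torsion in the coherent cohomology of Shimura varieties and Galois representations}, Ph.D. thesis, Harvard University, 2015.

\bibitem[GK19]{GK}
W.~Goldring and J.-S.~Koskivirta, \emph{Stratifications of flag spaces and functoriality}, Int. Math. Res. Not. (2019), no.~12, 3646--3682.

\bibitem[He07]{He07}
X.~He, \emph{Minimal length elements in some double cosets of Coxeter groups}, Adv. Math. \textbf{215} (2007), 469--503.

\bibitem[He09]{He09}
X.~He, \emph{$G$-stable pieces and partial flag varieties}, Representation theory, Contemp. Math. \textbf{478}, Amer. Math. Soc., 2009, 61--70.

\bibitem[IKY]{IKY}
N.~Imai, H.~Kato and A.~Youcis, \emph{The prismatic realization functor for Shimura varieties of abelian type}, arXiv:2310.08472.

\bibitem[KL26]{KL}
J.-S.~Koskivirta and L.~La Porta, \emph{Decidability of singularities in the Ekedahl--Oort stratification}, arXiv:2603.17604.

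\bibitem[KLR25]{KLR}
J.-S.~Koskivirta, L.~La Porta and S.~Reppen, \emph{Singularities in the Ekedahl--Oort stratification}, arXiv:2506.16086.

\bibitem[KMS22]{KMS}
M.~Kisin, K.~Madapusi Pera and S.~W.~Shin, \emph{Honda--Tate theory for Shimura varieties}, Duke Math. J. \textbf{171} (2022), 1559--1614.

\bibitem[Kos18]{Kos}
J.-S.~Koskivirta, \emph{Normalization of closed Ekedahl--Oort strata}, Canad. Math. Bull. \textbf{61} (2018), 572--587.

\bibitem[Oor01]{Oort}
F.~Oort, \emph{A stratification of a moduli space of abelian varieties}, Moduli of abelian varieties, Progr. Math. \textbf{195}, Birkh\"auser, 2001, 345--416.

\bibitem[PWZ11]{PWZ}
R.~Pink, T.~Wedhorn and P.~Ziegler, \emph{Algebraic zip data}, Doc. Math. \textbf{16} (2011), 253--300.

\bibitem[RR85]{RR}
S.~Ramanan and A.~Ramanathan, \emph{Projective normality of flag varieties and Schubert varieties}, Invent. Math. \textbf{79} (1985), 217--224.

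\bibitem[Ste68]{St}
R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80}, 1968.

\bibitem[SZ22]{SZ}
X.~Shen and C.~Zhang, \emph{Stratifications in good reductions of Shimura varieties of abelian type}, Asian J. Math. \textbf{26} (2022), 167--226.

\bibitem[Zha18]{Zhang}
C.~Zhang, \emph{Ekedahl--Oort strata for good reductions of Shimura varieties of Hodge type}, Canad. J. Math. \textbf{70} (2018), 451--480.

\end{thebibliography}

\end{document}
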